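\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\nc}{\mathrm{(nc)}}
\newcommand{\Rh}{\hat{\bm R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\title{Deterministic Cram\'er-Rao Bound and Achievable Gains for an Arbitrary Number of Strictly Non-Circular Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
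An array can locate more sources, and locate them more accurately, if their signals are known to be strictly non-circular (NC). Steinwandt, Roemer, Haardt, and Del Galdo derived the deterministic Cram\'er-Rao bound for such signals (NC CRB) and evaluated the resulting NC gain for two closely-spaced sources. We treat any number $d$ of sources, with any rotation phases and any correlation. The main tool is a product rule that separates the effect of the phases from that of the signals. For a cluster of width $\Delta\to0$, it gives the exact order of the NC CRB of every source on a linear array, and an explicit leading constant on a centro-symmetric one. The largest possible order of the NC gain is $\Delta^{-2\lfloor d/2\rfloor}$ for a non-singular signal covariance, and $\Delta^{-2\lfloor(2d-1)/3\rfloor}$ if coherent sources are admitted. For uncorrelated sources, we also find the sharp constant of the maximum gain over all phases. It has a closed form for odd $d$ and is given by a convex program for even $d$. Moreover, we decide exactly when the Fisher information matrix of an $M$-element uniform linear array is invertible. For a covariance of rank $r$, this requires $M\ge\lceil d/2\rceil+\lceil d/r\rceil$, which is almost always sufficient. For a non-singular covariance, the generic source limit and the generic order of the gain are extended to multi-dimensional arrays.
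\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{irection} finding with sensor arrays is a basic task in radar, sonar, and communications. Modulations such as BPSK and PAM produce strictly non-circular (NC), or rectilinear, signals, whose symbols lie on a line through the origin of the complex plane. Estimators that use this structure, e.g., NC Unitary ESPRIT \cite{esprit}, can be far more accurate than conventional ones when the sources are close to each other. The improvement is measured by the NC gain, which compares the deterministic Cram\'er-Rao bound (CRB) for arbitrary signals \cite{stoica} with its counterpart for rectilinear signals (NC CRB).

Steinwandt, Roemer, Haardt, and Del Galdo \cite{source} derived the NC CRB for multi-dimensional ($R$-D) arrays and computed the NC gain of two closely-spaced sources on a uniform linear array (ULA). They left the case of more sources open. On numerical evidence, they also proposed that $M$ sensors resolve $d\le2(M-1)$ sources whenever the phases are distinct and no two sources are coherent. Abeida and Delmas later obtained the stochastic bound for rectilinear sources \cite{ad17} and refined the small-separation analysis, again for two sources \cite{ad22}.

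Larger clusters have been studied for arbitrary signals. Lee \cite{lee} showed that the CRB of $d$ sources in a cluster of width $\Delta$ grows as $\Delta^{-2(d-1)}$ if the amplitudes vary sufficiently across the snapshots, and Jachner \cite{jachner} considered $R$-D clusters. The worst-case phases were studied in \cite{yau}, and the best and worst phases for two sinusoids in \cite{dila}. Recently, Wen, Lu, Jiang, and Chui \cite{wen} determined the orders of the information and of the Bayes risk of a cluster with random phases. Their model has a single snapshot, for which there is no NC gain. Zheng and Yang \cite{zheng} examined whether prior knowledge of rank or coherence lowers the CRB. We are not aware of an earlier expression for the NC gain of a cluster of arbitrary size.

In this paper, we show that the NC CRB is governed by a polynomial interpolation problem that factors into one problem for the phases and one for the signals. Our first application is a necessary and sufficient condition for the invertibility of the Fisher information matrix (FIM) of a ULA. It proves the limit $2(M-1)$, extends it to every covariance rank, and shows that the sufficient condition proposed in \cite{source} has exceptions.

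Our second and main application extends the leading terms of the two-source expressions \cite[Theorems~3 and~4]{source} to all $d$, all phases, and all covariance matrices, including the degenerate ones. We then maximize the gain. For two sources, uncorrelated signals in phase quadrature are best \cite{source}. Neither part of this rule holds in general. Coherence can raise the order of the gain, and phases that alternate between $0$ and $\pi/2$ need not be optimal.

The algebraic tools are those of minimal polynomial bases \cite{forney} and rational interpolation \cite{antoulas}. Multiplying two interpolants to satisfy derivative conditions is a standard device in the study of secant varieties \cite{cgg}. We prove the facts that we need from these areas.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:crb} establishes the product rule. The number of resolvable sources and the NC gain are the subjects of Sections~\ref{sec:number} and~\ref{sec:gain}. Section~\ref{sec:ex} works out examples, and Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

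\textit{Notation:} The superscripts $^\T$, $^*$, and $^\He$ stand for transpose, conjugate, and conjugate transpose, and $\delta_{ik}$ is the Kronecker symbol. We regard $\C^N$ as a real Euclidean space with $\langle\bm x,\bm y\rangle=\re\{\bm x^\He\bm y\}$. Subspaces, independence, and orthogonality refer to this real structure unless stated otherwise. The norm $\|\cdot\|$ of a vector, matrix, or polynomial is the Euclidean norm of its entries or coefficients. Polynomials have a real variable $t$. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ stays between two positive constants.

\section{Data Model}\label{sec:model}
Consider a linear array whose $M$ sensors have distinct positions $\xi_1,\dots,\xi_M$, measured from the phase reference. Its steering vector is $\bm a(\mu)=[\e^{\jj\xi_1\mu},\dots,\e^{\jj\xi_M\mu}]^\T$. We call the array \emph{centered} if the set of positions is symmetric about $0$. A ULA has $\xi_l=l-(M+1)/2+\delta$ and is centered if $\delta=0$.

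As in \cite{source}, $N$ snapshots of $d$ rectilinear sources form the matrix
\begin{equation}\label{model}
\bm X=\bm A\bm\Psi\bm S_0+\bm N=\sqrt N\sum_{k=1}^d\e^{\jj\varphi_k}\bm a(\mu_k)\bm s_k^\T+\bm N\in\C^{M\times N}.
\end{equation}
Here, the $\mu_k$ are distinct spatial frequencies, $\bm\Psi=\mathrm{diag}\{\e^{\jj\varphi_k}\}$ holds the rotation phases, and $\bm s_k^\T\ne\bm0$ is the $k$-th row of the real matrix $\bm S_0/\sqrt N$. The entries of $\bm N$ are independent circular Gaussian variables with zero mean and variance $\sigma^2$. The sample covariance $\Rh=[\bm s_i^\T\bm s_k]$ has the source powers $\hat P_k$ on its diagonal, and its rank is denoted by $r$. The sources are uncorrelated if $\Rh$ is diagonal.

Let $C_i^\nc$ be the CRB for $\mu_i$ when all $\mu_k$, $\varphi_k$, and $\bm s_k$ are unknown. Let $C_i$ be the CRB for the same data when the vectors $\e^{\jj\varphi_k}\bm s_k$ are treated as arbitrary unknown elements of $\C^N$. The noise power decouples from the other parameters and is omitted. If the FIM $\bm J$ is singular, we use the convention of \cite{marzetta}: with $\bm e$ the unit vector that selects $\mu_i$, the bound is $\bm e^\T\bm J^+\bm e$ if $\bm e$ is in the range of $\bm J$, and $\infty$ otherwise. The NC gain is
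\begin{equation}
\eta=\frac{\Tr\bm C}{\Tr\bm C^\nc}=\frac{\sum_iC_i}{\sum_iC_i^\nc}.
\end{equation}

\section{Structure of the Deterministic NC Cram\'er-Rao Bound}\label{sec:crb}
We first write both bounds as minimum-norm interpolation problems. We then solve these problems within the polynomials.

\subsection{Variational Form}
Fix a source $i$ and distinct real nodes $\tau_1,\dots,\tau_d$. For a function $\bm f:\R\to\C^N$, consider the $d(N+2)$ real conditions
\begin{subequations}\label{cond}
\begin{align}
\re\{\e^{\jj\varphi_k}\bm f(\tau_k)\}&=\bm0,\label{ca}\\
\im\{\e^{\jj\varphi_k}\bm s_k^\T\bm f(\tau_k)\}&=0,\label{cb}\\
\re\{\e^{\jj\varphi_k}\bm s_k^\T\bm f'(\tau_k)\}&=\delta_{ik},\qquad k=1,\dots,d.\label{cc}
\end{align}
\end{subequations}
We call conditions \emph{independent} on a space if their left-hand sides are linearly independent functionals on it.

\begin{lem}\label{lem:var}
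We have $C_i^\nc=\frac{\sigma^2}{2N}\min\|\bm W\|^2$, where the minimum is over all $\bm W\in\C^{M\times N}$ such that $\bm f=\bm W^\He\bm a$ satisfies \eqref{cond} at the nodes $\mu_k$, and $\min\emptyset=\infty$. The FIM is invertible if and only if these conditions on $\bm W$ are independent. The same holds for $C_i$ if \eqref{ca} and \eqref{cb} are replaced by $\bm f(\mu_k)=\bm0$.
\end{lem}
\begin{IEEEproof}
The FIM is $(2/\sigma^2)\bm B^\T\bm B$, where $\bm B$ is the real Jacobian of $\mathbb E\{\bm X\}$. The system $\bm B^\T\bm x=\bm e$ is solvable exactly when $\bm e$ is in the range of $\bm B^\T\bm B$, and its shortest solution has the squared norm $\bm e^\T(\bm B^\T\bm B)^+\bm e$. If $\bm x$ represents $\bm W/\sqrt N$, then $\bm B^\T\bm x$ is the gradient of $\sum_k\re\{\e^{\jj\varphi_k}\bm s_k^\T\bm f(\mu_k)\}$ with respect to the parameters. Differentiating with respect to $\bm s_k$, $\varphi_k$, and $\mu_k$ gives \eqref{cond}. Differentiating with respect to an arbitrary complex signal gives $\bm f(\mu_k)=\bm0$.
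\end{IEEEproof}

\subsection{Phase Orders and Signal Orders}
Throughout, let
\[
\omega(t)=\prod_{k=1}^d(t-\tau_k),\qquad w_k=1/\omega'(\tau_k).
\]
Let $z_1,\dots,z_d$ be non-zero vectors in a Euclidean space $E$. A \emph{selector} of source $i$ is a polynomial $h$ with coefficients in $E$ such that $\langle z_k,h(\tau_k)\rangle=\delta_{ik}$ for all $k$. The \emph{order} of source $i$ is one plus the least degree of a selector. Its \emph{weight} is the shortest leading coefficient among the selectors of that degree. We use three families:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c}
family&$E$&$z_k$&order&weight&largest order\\\hline
phases&$\C$&$\e^{-\jj\varphi_k}$&$q_i$&$\gamma_i$&$q$\\
signals&$\R^N$&$\bm s_k$&$\nu_i$&$\bm\theta_i$&$\nu$\\
joint&$\C^N$&$\e^{-\jj\varphi_k}\bm s_k$&$p_i$&$\bm\zeta_i$&$p$
\end{tabular}
\end{center}
By Lagrange interpolation, all orders lie between $1$ and $d$. The order of source $i$ is the least $L$ for which the $i$-th of the vectors $[1,\tau_k,\dots,\tau_k^{L-1}]^\T\otimes z_k$ is not a real combination of the others. Thus, an order is found by a rank test and a weight by a least squares problem. Two cases are immediate.
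\begin{itemize}
\item If $\Rh$ is non-singular, then $\nu_i=p_i=1$, $\|\bm\theta_i\|^2=[\Rh^{-1}]_{ii}$, and $\|\bm\zeta_i\|^2=[\re\{\bm\Psi^*\Rh\bm\Psi\}^{-1}]_{ii}$.
\item Suppose that the $z_k$ form mutually orthogonal groups of parallel vectors. Then the order of source $i$ is the size of its group $I$, and its weight has the norm $\|z_i\|^{-1}\prod_{k\in I\setminus\{i\}}|\tau_i-\tau_k|^{-1}$.
\end{itemize}
Below, ``almost all signals of rank $r$'' refers to Lebesgue measure on vectors $\bm s_k$ in a fixed $r$-dimensional subspace of $\R^N$, where $r\le d$.

\begin{lem}\label{lem:gen}
We always have $q\ge\lceil d/2\rceil$ and $\nu\ge\lceil d/r\rceil$. For fixed nodes, almost all phases and signals of rank $r$ satisfy $q_i=\lceil d/2\rceil$, $\nu_i=\lceil d/r\rceil$, and $p_i=\lceil d/(2r)\rceil$ for all $i$.
\end{lem}
\begin{IEEEproof}
The $z_k$ lie in a space of dimension $D=2$, $r$, or $2r$, onto which we may project every selector. Put $L=\lceil d/D\rceil$. Counting coefficients shows that the largest order is at least $L$. In each family, we can distribute the $z_k$ evenly over $D$ orthogonal axes, and then all orders are at most $L$. If we distribute only the $d-1\ge D(L-1)$ vectors with $k\ne i$ evenly, their conditions force every polynomial of degree less than $L-1$ to vanish, so that source $i$ has order at least $L$. Each of these two full-rank properties is the non-vanishing of a minor that is analytic in the parameters. Hence, both hold almost everywhere.
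\end{IEEEproof}

\subsection{Product Rule}
Define the spaces of polynomials
\begin{align*}
\cP&=\{b\in\C[t]:\re\{\e^{\jj\varphi_k}b(\tau_k)\}=0\ \forall k\},&
\cS&=\{\bm h\in\R^N[t]:\bm s_k^\T\bm h(\tau_k)=0\ \forall k\}.
\end{align*}
Let $\cM\subset\C^N[t]$ consist of the solutions of \eqref{cond} with all right-hand sides set to zero. All three spaces are closed under multiplication by $t$. For such a space $\mathcal V$, let $L_n(\mathcal V)$ be the space of the coefficients of $t^n$ of its members of degree at most $n$.

\begin{thm}\label{thm:prod}
For every $n$, the space $L_n(\cM)$ is spanned by the products $x\bm y$ with $x\in L_a(\cP)$, $\bm y\in L_{n-a}(\cS)$, and $0\le a\le n$. Furthermore:
\begin{enumerate}
\item[(a)] The least degree of a polynomial solution of \eqref{cond} is
\[
n_i=q_i+\nu_i-1.
\]
One solution of this degree has the leading coefficient $\gamma_i\bm\theta_i$, which is orthogonal to $L_{n_i}(\cM)$ and belongs to $L_{n_i+1}(\cM)$.
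\item[(b)] The conditions \eqref{cond} are independent on the polynomials of degree less than $M$ if and only if $M\ge q+\nu$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:prod}.
\end{IEEEproof}

\textit{Remark 1:} The corresponding statement for arbitrary signals is elementary. The polynomial solutions are the products of $w_i\omega$ with a joint selector of source $i$. Therefore, (a) holds with the degree $d+p_i-1$ and the leading coefficient $w_i\bm\zeta_i$, and (b) holds with $M\ge d+p$. Independence of these conditions implies that of \eqref{cond}, so $q+\nu\le d+p$.

\section{Maximum Number of Resolvable Sources}\label{sec:number}
For a ULA, the product rule applies exactly, at any source separation.

\begin{thm}\label{thm:ula}
Consider an $M$-element ULA and distinct $\mu_k\in(-\pi,\pi)$. Compute the orders for the nodes $\tau_k=\tan(\mu_k/2)$ and the phases $\varphi_k+\delta\mu_k$. Then $C_i^\nc$ is finite if and only if $M\ge q_i+\nu_i$, and the FIM of the NC model is invertible if and only if $M\ge q+\nu$.
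\end{thm}
\begin{IEEEproof}
With $t=\tan(\mu/2)$, we have
\[
\e^{\jj\xi_l\mu}=\e^{\jj\delta\mu}\cos^{M-1}(\mu/2)\,(1+\jj t)^{l-1}(1-\jj t)^{M-l}.
\]
Hence, $\bm W^\He\bm a(\mu)=\e^{\jj\delta\mu}\cos^{M-1}(\mu/2)\,\tilde{\bm f}(t)$, and $\bm W\mapsto\tilde{\bm f}$ is a bijection onto the polynomials of degree less than $M$. Conditions \eqref{ca} and \eqref{cb} imply $\bm s_k^\T\tilde{\bm f}(\tau_k)=0$, so the derivative of the prefactor can be eliminated from \eqref{cc}. Up to this elimination and positive factors, the conditions of Lemma~\ref{lem:var} are the conditions \eqref{cond} for $\tilde{\bm f}$ with the stated nodes and phases. Now apply Theorem~\ref{thm:prod}.
\end{IEEEproof}

Together with Lemma~\ref{lem:gen}, this gives the source limit for every rank.

\begin{cor}\label{cor:count}
For a ULA and a covariance of rank $r$, the FIM of the NC model can be invertible only if
\begin{equation}\label{count}
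M\ge\lceil d/2\rceil+\lceil d/r\rceil.
\end{equation}
If \eqref{count} holds, then for any distinct $\mu_k\in(-\pi,\pi)$ it is invertible for almost all phases and signals of rank $r$. In particular, $d\le2(M-1)$ is always necessary, and it is almost always sufficient if $r=d$.
\end{cor}

\textit{Remark 2:} Distinct phases and the absence of coherent pairs do not guarantee invertibility for $d\le2(M-1)$, contrary to the suggestion in \cite[Section~IV-D]{source}. Take $\delta=0$, $\Rh=\bm I_d$, and $\varphi_k=\mu_k/2$. Then $t+\jj\in\cP$. As the least degree of a non-zero member of $\cP$ is $d-q$ (Appendix~\ref{app:prod}), we get $q\ge d-1$. Thus, the FIM is singular for all $d>M$, e.g., for $M=3$ and $d=4$.

\textit{Remark 3:} By the substitution used above, $\nu$ is the number of subarrays that forward spatial smoothing needs to restore the rank of $\Rh$, a quantity studied in \cite{yang}. Condition \eqref{count} is stronger than the parameter count $d(r+2)\le2Mr$, e.g., for $r=2$ and odd $d=M$. This exception and further families are known in algebraic geometry as defective secant varieties of $\mathbb P^1\times\mathbb P^1\times\mathbb P^{r-1}$ \cite{cgg,lmr}. Those results concern generic points, whereas Theorem~\ref{thm:ula} covers every configuration.

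\section{Achievable NC Gain for an Arbitrary Number of Sources}\label{sec:gain}
We now consider a cluster
\begin{equation}\label{cluster}
\mu_k=\mu_0+\Delta\tau_k,\qquad\Delta\to0^+,
\end{equation}
and compute all orders and weights for the nodes $\tau_k$. The array, the nodes, and the signals are fixed. So are the phases, except in Section~\ref{sec:opt}. Constants in $O(\cdot)$ may depend on the fixed quantities. The array enters through
\[
H_n=\frac1{(n!)^2}\min_{\psi}\sum_{l=1}^M\psi(\xi_l)^2,\qquad0\le n<M,
\]
where $\psi$ ranges over the real monic polynomials of degree $n$. For a ULA, the norms of the discrete Chebyshev polynomials \cite[Section~2.8]{szego} give
\begin{equation}\label{hula}
H_n=\frac{(n!)^2}{(2n)!\,(2n+1)!}\prod_{l=-n}^n(M+l).
\end{equation}

\subsection{NC CRB for Closely-Spaced Sources}
Our main result holds for all phases and all correlations.

\begin{thm}\label{thm:nc}
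For every linear array with $M\ge q+\nu$, there are constants $K_i^\nc>0$ such that
\begin{equation}
C_i^\nc=\frac{\sigma^2}{2N}\cdot\frac{K_i^\nc}{\Delta^{2(q_i+\nu_i-2)}}\,\bigl(1+O(\Delta)\bigr).
\end{equation}
If the array is centered, or if $q_k=\lceil d/2\rceil$ for all $k$, then
\begin{equation}\label{knc}
K_i^\nc=\frac{|\gamma_i|^2\,\|\bm\theta_i\|^2}{H_{q_i+\nu_i-1}}.
\end{equation}
In the remaining cases, $K_i^\nc$ is the value of the least squares problem \eqref{limit}.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:asym}.
\end{IEEEproof}

By Lemma~\ref{lem:gen}, \eqref{knc} applies to every linear array for almost all phases. If $\Rh$ is non-singular, the NC CRB then grows as $\Delta^{-2(\lceil d/2\rceil-1)}$.

\subsection{CRB for Closely-Spaced Sources}
The same argument covers arbitrary signals. The case $p=1$ is the one treated by Lee \cite{lee}.

\begin{thm}\label{thm:c}
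For every linear array with $M\ge d+p$, there are constants $K_i>0$ such that
\begin{equation}
C_i=\frac{\sigma^2}{2N}\cdot\frac{K_i}{\Delta^{2(d+p_i-2)}}\,\bigl(1+O(\Delta)\bigr).
\end{equation}
If the array is centered, or if $p=1$, then $K_i=w_i^2\|\bm\zeta_i\|^2/H_{d+p_i-1}$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:asym}.
\end{IEEEproof}

\subsection{Analytical NC Gain for Closely-Spaced Sources}
Let $M\ge d+p$. Theorems~\ref{thm:nc} and~\ref{thm:c} show that $\eta\asymp\Delta^{-2\chi}$ with the \emph{gain exponent}
\begin{equation}\label{chi}
\chi=d+p-\max_i(q_i+\nu_i).
\end{equation}
For a centered array and $n=\max_in_i$, they give
\begin{equation}\label{gain}
\eta=\frac{H_n}{H_{d+p-1}}\cdot\frac{\sum_{i:\,p_i=p}w_i^2\|\bm\zeta_i\|^2}{\sum_{i:\,n_i=n}|\gamma_i|^2\|\bm\theta_i\|^2}\cdot\frac{1+O(\Delta)}{\Delta^{2\chi}}.
\end{equation}
The next theorem determines how large $\chi$ can be.

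\begin{thm}\label{thm:exp}
Let $d\ge2$ and fix the nodes.
\begin{enumerate}
\item[(a)] If $\Rh$ is non-singular, then $\chi=d-q\le\lfloor d/2\rfloor$. Equality holds for almost all phases, and $\chi=0$ if and only if all phases agree modulo $\pi$.
\item[(b)] For almost all phases and signals of rank $r$, we have $\chi=\lfloor d/2\rfloor+\lceil d/(2r)\rceil-\lceil d/r\rceil$.
\item[(c)] For all phases and signals, $\chi\le\lfloor(2d-1)/3\rfloor$. Equality holds if $\lceil(d+1)/3\rceil$ sources are mutually coherent with phase $0$, and every other source has phase $\pi/2$ and is uncorrelated with all the rest.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:exp}.
\end{IEEEproof}

\textit{Remark 4:} The maximum in (c) exceeds that in (a) for $d=5$ and for all $d\ge7$. For $d=5$, the configuration in (c) has $\Tr\bm C^\nc\asymp\Delta^{-4}$, as do uncorrelated sources with generic phases. However, its coherent pair raises $\Tr\bm C$ from the order $\Delta^{-8}$ to $\Delta^{-10}$. Thus, coherence within a subgroup can increase the gain, although coherence of all sources removes it \cite{source}.

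\subsection{Optimal Rotation Phases}\label{sec:opt}
We next minimize the NC CRB over the phases, which may now depend on $\Delta$. In the limit, this problem becomes convex after a change of variables. Let $d\ge2$ and $m=\lceil d/2\rceil$. Define the convex set of real polynomials
\begin{equation}
\cT=\begin{cases}
\{T:\ T\text{ is monic of degree }d-1,\ T\ge0\text{ on }\R\},&d\text{ odd},\\
\{T:\ \deg T\le d-2,\ T\ge0\text{ and }T+4\omega\ge0\text{ on }\R\},&d\text{ even},
\end{cases}
\end{equation}
and put
\begin{equation}\label{theta}
\beta_i=w_i^2\|\bm\theta_i\|^2,\qquad\Theta=\min_{T\in\cT}\sum_{i=1}^d\beta_iT(\tau_i).
\end{equation}
The minimum exists because $\cT$ is closed and non-empty, and each $T\in\cT$ is determined by its non-negative values at the nodes.

\begin{thm}\label{thm:opt}
Suppose that $\nu_i=\nu$ for all $i$. This includes every non-singular $\Rh$, every $\Rh$ of rank one, and almost all signals of any given rank. For a centered array with $M\ge m+\nu$,
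\begin{equation}\label{best}
\inf_{\varphi_1,\dots,\varphi_d}\Tr\bm C^\nc\sim\frac{\sigma^2}{2N}\cdot\frac{\Theta}{H_{m+\nu-1}\,\Delta^{2(m+\nu-2)}}.
\end{equation}
For odd $d$, with $\psi$ ranging over the real monic polynomials of degree $m-1$,
\begin{equation}\label{odd}
\frac1\Theta=\min_\psi\sum_{i=1}^d\frac{\psi(\tau_i)^2}{\|\bm\theta_i\|^2}.
\end{equation}
For even $d$, factor a minimizer of \eqref{theta} as $T=|U|^2$ and $T+4\omega=|Q|^2$, with complex polynomials $U$ and $Q=2t^m+\cdots$. Then the phases given by $\e^{-2\jj\varphi_k}=-U(\tau_k)Q(\tau_k)/T(\tau_k)$ attain \eqref{best} asymptotically.
\end{thm}

\begin{cor}\label{cor:max}
For uncorrelated sources and a centered array with $M>d$, the maximum achievable NC gain satisfies
\begin{equation}\label{maxgain}
\sup_{\varphi_1,\dots,\varphi_d}\eta\sim\frac{H_m}{H_d}\cdot\frac{\sum_i\beta_i}{\Theta}\cdot\frac1{\Delta^{2\lfloor d/2\rfloor}}.
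\end{equation}
For every other non-singular $\Rh$, the right-hand side, with $\beta_i=w_i^2[\Rh^{-1}]_{ii}$, is an asymptotic upper bound.
\end{cor}
\begin{IEEEproof}
Both statements are proved in Appendix~\ref{app:opt}.
\end{IEEEproof}

\textit{Remark 5:} Since non-negative univariate polynomials are sums of squares, \eqref{theta} is a semidefinite program. For $N=1$, the two signal models coincide. Theorem~\ref{thm:opt} then gives the best-case CRB of $d$ closely-spaced complex sinusoids, with $\nu=d$ and $\beta_i=w_i^4/\hat P_i$.

\subsection{Extension to $R$-D Arrays}
Let the sensors have distinct positions $\bm\xi_l\in\R^R$ that do not lie in one affine hyperplane. The steering vector has the entries $\e^{\jj\bm\xi_l^\T\bm\mu}$, and the traces run over all $Rd$ spatial frequencies. The product rule is one-dimensional, but it is not needed for a non-singular covariance and generic parameters.

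\begin{thm}\label{thm:rd}
Let $\Rh$ be non-singular.
\begin{enumerate}
\item[(a)] The FIM of the NC model is singular if $d>2M-R-1$. Otherwise, it is invertible for almost all frequencies and phases.
\item[(b)] Let $n$ and $n'$ be the least positive integers with $2\binom{n+R}{R}\ge d+R+1$ and $\binom{n'+R}{R}\ge d+R$. Suppose that no non-zero polynomial of total degree at most $n'$ vanishes at all sensors. For $\bm\mu_k=\bm\mu_0+\Delta\bm\tau_k$ and almost all nodes $\bm\tau_k\in\R^R$ and phases,
\[
\Tr\bm C^\nc\asymp\Delta^{-2(n-1)},\qquad\eta\asymp\Delta^{-2(n'-n)}.
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:rd}.
\end{IEEEproof}

\section{Examples}\label{sec:ex}
All examples use a centered ULA and nodes with unit spacing, so $\Delta$ is the distance between adjacent sources.

\subsection{Two Sources}
The pair $(q_i,|\gamma_i|^2)$ equals $(1,1/\sin^2(\varphi_2-\varphi_1))$ if the phases differ modulo $\pi$, and $(2,1)$ otherwise. With the correlation coefficient $\hat\rho$, the pair $(\nu_i,\hat P_i\|\bm\theta_i\|^2)$ equals $(1,1/(1-\hat\rho^2))$ if $|\hat\rho|<1$, and $(2,1)$ otherwise. In each of the four combinations, \eqref{knc} and \eqref{hula} reproduce the leading term of \cite[Theorem~3]{source}.

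\subsection{Four Sources}
Take uncorrelated sources at the nodes $\pm1/2$ and $\pm3/2$. Let the inner ones have power $P$ and the outer ones power $1$. By symmetry and convexity, we may assume $T=at^2+c$. The objective in \eqref{theta} is
\[
\frac1{18}\Bigl(\frac{9a}4+c\Bigr)+\frac1{2P}\Bigl(\frac a4+c\Bigr),
\]
and its minimum lies on the boundary arc $c=(10-a)^2/16-9/4$, $0\le a\le4$. The optimal $a$ is $8(9-P)/(9+P)$, clipped to $[0,4]$. The end point $T=4t^2$ corresponds to the alternating phases $0,\pi/2,0,\pi/2$. These are therefore optimal if and only if $P\le3$. For $P=1$, we get $\Theta=1$. For $P=9$, we get $\Theta=4/9$, whereas alternating phases give $5/9$.

\subsection{Uncorrelated Sources of Equal Power}
For odd $d=2m-1$, we can evaluate \eqref{odd} by \eqref{hula} with $d$ in place of $M$. Since $\sum_iw_i^2=\binom{2d-2}{d-1}/((d-1)!)^2$, Corollary~\ref{cor:max} becomes
\begin{equation}
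\sup_{\varphi_1,\dots,\varphi_d}\eta\sim\binom{2d-2}{d-1}\frac{((m-1)!)^3\,(3m-2)!}{((d-1)!)^3\,d!}\prod_{l=m+1}^d\frac{4(4l^2-1)}{(M^2-l^2)\Delta^2}.
\end{equation}
The first values of the maximum gain are listed below. The entry for $d=2$ is that of \cite{source}.
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{c|c|c|c}
$d=2$&$d=3$&$d=4$&$d=5$\\\hline
$\dfrac{60}{(M^2-4)\Delta^2}$&$\dfrac{420}{(M^2-9)\Delta^2}$&$\dfrac{19600}{(M^2-9)(M^2-16)\Delta^4}$&$\dfrac{169785}{(M^2-16)(M^2-25)\Delta^4}$
\end{tabular}
\end{center}
For $d=5$ and unit powers, $\Theta=1/14$, whereas alternating phases give $3/32$. They thus miss the maximum gain by the factor $21/16$, even for equal spacing and equal powers.

\section{Conclusion}\label{sec:con}
On a linear array, the phases and the signals of rectilinear sources act on the NC CRB through two separate interpolation problems. The sum of their orders decides whether the bound of a ULA is finite and how fast the bound grows in a cluster. The product of their weights gives the leading constant. From this, we obtained the NC gain for any number of sources, its largest possible order, and the optimal phases. Two cases remain outside our analysis: the optimal constant when the signal orders $\nu_i$ differ, and $R$-D arrays with a singular covariance or a non-generic configuration.

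\appendices

\section{Proof of Theorem~\ref{thm:prod}}\label{app:prod}
\emph{Indices.} Let $\mathcal V$ be a space of $E$-valued polynomials that is closed under multiplication by $t$ and is defined by $D$ independent conditions. Then $L_0(\mathcal V)\subseteq L_1(\mathcal V)\subseteq\cdots$. Filtering by degree shows that the rank of the conditions on the polynomials of degree less than $M$ is $\sum_{n<M}\codim L_n(\mathcal V)$. Consequently,
\begin{equation}\label{codim}
\sum_{n\ge0}\codim L_n(\mathcal V)=D,
\end{equation}
and the conditions are independent in degree less than $M$ if and only if $L_M(\mathcal V)=E$. Choose a basis of $E$ that contains a basis of every $L_n(\mathcal V)$. The \emph{index} of a basis vector is the first $n$ for which it lies in $L_n(\mathcal V)$. By \eqref{codim}, the indices add up to $D$. The largest index is the least $M$ for which the conditions are independent.

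For $\cP$ and $\cS$, independence in degree less than $M$ means that every source has a selector of degree less than $M$. Hence, $\cP$ yields a basis $x_1,x_2$ of $\C$ with the indices $\kappa_1=d-q\le\kappa_2=q$. In particular, $d-q$ is the least degree of a non-zero member of $\cP$. Likewise, $\cS$ yields a basis $\bm y_1,\dots,\bm y_N$ of $\R^N$ whose indices $\kappa'_l$ have the sum $d$ and the maximum $\nu$.

\emph{The spaces $L_n(\cM)$.} If $b\in\cP$ and $\bm h\in\cS$, then $b\bm h\in\cM$. Indeed, \eqref{ca} and \eqref{cb} are immediate, and the left-hand side of \eqref{cc} is
\begin{equation}\label{leibniz}
\re\{\e^{\jj\varphi_k}b'(\tau_k)\}\,\bm s_k^\T\bm h(\tau_k)+\re\{\e^{\jj\varphi_k}b(\tau_k)\}\,\bm s_k^\T\bm h'(\tau_k).
\end{equation}
The $2N$ products $x_a\bm y_l$ form a real basis of $\C^N$. Therefore, $L_n(\cM)$ contains $L_n'=\mathrm{span}\{x_a\bm y_l:\kappa_a+\kappa_l'\le n\}$, and
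\[
\sum_{n\ge0}\codim L_n'=\sum_{a,l}(\kappa_a+\kappa_l')=Nd+2d.
\]
The $d(N+2)$ conditions that define $\cM$ are independent by Hermite interpolation, as $\bm s_k\ne\bm0$. Thus, \eqref{codim} forces $L_n(\cM)=L_n'$ for all $n$. This proves the first claim. The largest index of $\cM$ is $q+\nu$, which proves (b).

\emph{Part (a).} Let $g_i$ and $\bm h_i$ be phase and signal selectors of least degree with the leading coefficients $\gamma_i$ and $\bm\theta_i$. Since these coefficients are shortest,
\begin{equation}\label{perp}
\gamma_i\perp L_{q_i-1}(\cP),\qquad\bm\theta_i\perp L_{\nu_i-1}(\cS).
\end{equation}
We have $b=(t-\tau_i)g_i\in\cP$. At each node, either $b(\tau_k)=0$ or $\bm s_k^\T\bm h_i(\tau_k)=0$. Together with \eqref{leibniz}, this shows that
\begin{equation}\label{sol}
\bm f_i=(t-\tau_i)\,g_i\,\bm h_i
\end{equation}
solves \eqref{cond}. Its degree is $n_i$, and its leading coefficient is $\gamma_i\bm\theta_i$.

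If $\kappa_a+\kappa'_l\le n_i$, then $\kappa_a\le q_i-1$ or $\kappa_l'\le\nu_i-1$. By \eqref{perp}, $\langle\gamma_i\bm\theta_i,x_a\bm y_l\rangle=\langle\gamma_i,x_a\rangle\,\bm\theta_i^\T\bm y_l=0$. Hence, $\gamma_i\bm\theta_i\perp L_{n_i}(\cM)$. A solution of lower degree cannot exist, since subtracting it from $\bm f_i$ would put the non-zero vector $\gamma_i\bm\theta_i$ in $L_{n_i}(\cM)$. Finally, $(t-\tau_i)\bm f_i\in\cM$ gives $\gamma_i\bm\theta_i\in L_{n_i+1}(\cM)$.\qed

\section{Proof of Theorems~\ref{thm:nc} and~\ref{thm:c}}\label{app:asym}
Write $n=n_i$, $\bm\lambda=\gamma_i\bm\theta_i$, and $L_l=L_l(\cM)$, and abbreviate \eqref{cond} as $\cL\bm f=\bm e$. Note that $n<M$. Let $\bm v_l=\bm a^{(l)}(\mu_0)/l!$. As the sensor positions are distinct, $\bm v_0,\dots,\bm v_{M-1}$ is a complex basis of $\C^M$. Substitute $\bm W=\Delta^{1-n}\bm V$ and put
\begin{equation}\label{scaled}
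\bm f_{\bm V}(t)=\Delta^{-1}\bm W^\He\bm a(\mu_0+\Delta t)=\sum_{l\ge0}\Delta^{l-n}\bm c_lt^l,\qquad\bm c_l=\bm V^\He\bm v_l.
\end{equation}
By Lemma~\ref{lem:var},
\[
C_i^\nc=\frac{\sigma^2}{2N}\,\Delta^{2-2n}K(\Delta),\qquad K(\Delta)=\min\{\|\bm V\|^2:\cL\bm f_{\bm V}=\bm e\}.
\]
We show that $K(\Delta)=K_i^\nc+O(\Delta)$, where
\begin{equation}\label{limit}
K_i^\nc=\min\bigl\{\|\bm V\|^2:\ \bm V^\He\bm v_l-\delta_{ln}\bm\lambda\in L_l\text{ for }0\le l<M\bigr\}.
\end{equation}
This problem is feasible because the $\bm v_l$ form a basis. Its value is positive because $\bm\lambda\notin L_n$.

\emph{Upper bound.} For a polynomial $\bm g$ of degree less than $M$, let $\bm V(\bm g)$ be the unique matrix for which the first $M$ terms of \eqref{scaled} equal $\bm g$. This map is real-linear, and
\begin{equation}\label{ext}
\|\bm V(\bm g)\|=O(\Delta^{n-M+1}\|\bm g\|),\qquad\cL\bm f_{\bm V(\bm g)}=\cL\bm g+O(\Delta^{M-n}\|\bm V(\bm g)\|).
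\end{equation}
Let $\bm V_0$ solve \eqref{limit}. Choose $\bm b_l\in\cM$ of degree at most $l$ whose coefficient of $t^l$ is $\bm V_0^\He\bm v_l-\delta_{ln}\bm\lambda$. With $\bm f_i$ from \eqref{sol}, set
\[
\bm g_0=\bm f_i+\sum_{l<M}\Delta^{l-n}\bm b_l.
\]
Then $\cL\bm g_0=\bm e$, and the coefficient of $t^l$ in $\bm g_0$ is $\Delta^{l-n}(\bm V_0^\He\bm v_l+O(\Delta))$. Hence, $\bm V(\bm g_0)=\bm V_0+O(\Delta)$, and this matrix satisfies the constraints up to an error $O(\Delta^{M-n})$.

By Theorem~\ref{thm:prod}(b), $\cL$ is surjective on the polynomials of degree less than $M$. By \eqref{ext}, the map $\bm g\mapsto\cL\bm f_{\bm V(\bm g)}$ differs from it by $O(\Delta)$, so it has a uniformly bounded right inverse for small $\Delta$. We can thus remove the error by adding to $\bm g_0$ a polynomial of norm $O(\Delta^{M-n})$. This changes $\bm V(\bm g_0)$ by $O(\Delta)$. Therefore, $K(\Delta)\le K_i^\nc+O(\Delta)$.

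\emph{Lower bound.} Let $\bm V$ attain $K(\Delta)$. By the upper bound, $\|\bm V\|=O(1)$. Let $\bm f^{[l]}$ be the Taylor polynomial of degree $l$ of $\Delta^{n-l}\bm f_{\bm V}$. Its coefficient of $t^l$ is $\bm c_l$, and
\begin{equation}\label{trunc}
\cL\bm f^{[l]}=\Delta^{n-l}\bm e+O(\Delta).
\end{equation}
Consider $\bm f^{[l]}$ if $l<n$, and $\bm f^{[l]}-\Delta^{n-l}\bm f_i$ if $n\le l<M$. This polynomial has degree at most $l$, its coefficient of $t^l$ is $\bm c_l-\delta_{ln}\bm\lambda$, and its image under $\cL$ is $O(\Delta)$. For a fixed linear map on a finite-dimensional space, the distance of a vector to the kernel is at most a constant times the norm of its image. Hence, $\bm c_l-\delta_{ln}\bm\lambda$ is within $O(\Delta)$ of $L_l$. It follows that $\bm V$ is within $O(\Delta)$ of the feasible set of \eqref{limit}, and $K(\Delta)\ge K_i^\nc-O(\Delta)$.

\emph{The constant.} Let
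\begin{equation}\label{gs}
\bm u=\bm v_n-\sum_{l<n}\alpha_l\bm v_l,\qquad\bm u^\He\bm v_l=0\ \text{ for }l<n.
\end{equation}
Then $\|\bm u\|^2=\bm u^\He\bm v_n=H_n$. Suppose first that the array is centered. The odd power sums of the positions vanish, so all $\bm v_l^\He\bm v_{l'}$ are real, and so are the $\alpha_l$. Since $\bm\lambda\perp L_l$ for $l\le n$, every feasible $\bm V$ in \eqref{limit} satisfies $\langle\bm\lambda,\bm V^\He\bm u\rangle=\|\bm\lambda\|^2$. The Cauchy-Schwarz inequality gives $\|\bm V\|^2\ge\|\bm\lambda\|^2/H_n$. Equality holds for $\bm V^\He=\bm\lambda\bm u^\He/H_n$. This matrix is feasible, because $\bm c_l=\bm0$ for $l<n$, $\bm c_n=\bm\lambda$, and $\bm c_l\in\R\bm\lambda\subseteq L_{n+1}$ for $l>n$.

For a general array, the numbers $\alpha_l$ and $\bm u^\He\bm v_l$ are complex. The same argument applies provided that
\begin{equation}\label{extra}
\jj\bm\lambda\perp L_{n-1},\qquad\jj\bm\lambda\in L_{n+1}.
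\end{equation}
Let $q_k=\lceil d/2\rceil$ for all $k$, so that $q-1\le\kappa_1\le\kappa_2=q$. Then $\kappa_a+\kappa'_l\le n-1$ implies $\kappa'_l\le\nu_i-1$, and \eqref{perp} gives the first part of \eqref{extra}. The second part follows from $\jj\gamma_i\in L_q(\cP)=\C$ and $\bm\theta_i\in L_{\nu_i}(\cS)$. This proves Theorem~\ref{thm:nc}.

\emph{Arbitrary signals.} Apart from the verification of \eqref{extra}, we have used only parts (a) and (b) of Theorem~\ref{thm:prod}. By Remark~1, the proof applies to $C_i$ with $n=d+p_i-1$ and $\bm\lambda=w_i\bm\zeta_i$. If $p=1$, the corresponding spaces are $L_{n-1}=\{\bm0\}$ and $L_{n+1}=\C^N$, so \eqref{extra} holds. This proves Theorem~\ref{thm:c}.\qed

\section{Proof of Theorem~\ref{thm:exp}}\label{app:exp}
The formulas in (a) and (b) follow from \eqref{chi} and Lemma~\ref{lem:gen}. Moreover, $d-q=0$ means that $\cP$ contains a non-zero constant, i.e., that all phases agree modulo $\pi$.

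For (c), put $\kappa=d-q\le d/2$ and choose a non-zero $b\in\cP$ of degree $\kappa$. Define
\[
Z=\{k:q_k<q\},\qquad Y=\{k:\nu_k=\nu\}.
\]
We need three facts.

First, $p\le\nu$, because $\e^{-\jj\varphi_k}\bm h_k$ is a joint selector of source $k$.

Second, $q_k\ge\kappa$ for all $k$, and $|Z|\le\kappa$. Indeed, $(t-\tau_k)g_k$ is a non-zero member of $\cP$ of degree $q_k$. For $\kappa\le l<q$, the space $L_l(\cP)$ is spanned by the leading coefficient of $b$. Successive cancellation of leading terms therefore shows that every member of $\cP$ of degree less than $q$ equals $\psi b$ for a real polynomial $\psi$. For $k\in Z$, we thus have $(t-\tau_k)g_k=\psi b$. Here $\psi(\tau_k)\ne0$, since $g_k\notin\cP$. Hence, $b(\tau_k)=0$, which can happen for at most $\kappa$ nodes.

Third, $|Y|\ge\nu$. This is clear if $\nu=1$. Otherwise, the functionals $\bm h\mapsto\bm s_k^\T\bm h(\tau_k)$ satisfy a non-trivial linear relation on the polynomials of degree at most $\nu-2$. Applying it to $\bm h_k$ for $k\notin Y$ shows that it involves only sources in $Y$. It involves at least $\nu$ sources, as any $\nu-1$ of the functionals are independent by Lagrange interpolation.

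If $Y\not\subseteq Z$, then $\max_k(q_k+\nu_k)=q+\nu$, and $\chi\le\kappa\le d/2\le(2d-1)/3$. If $Y\subseteq Z$, then $\nu\le\kappa$. The maximum of $q_k+\nu_k$ is at least $\kappa+\nu$ and at least $q+1$, so
\[
\chi\le d-\kappa,\qquad\chi\le\kappa+\nu-1\le2\kappa-1.
\]
Adding twice the first inequality to the second gives $3\chi\le2d-1$.

In the stated configuration, put $d_1=\lceil(d+1)/3\rceil$. All three families consist of orthogonal groups of parallel vectors. The first $d_1$ sources have $q_k=\nu_k=p_k=d_1$, and the others have $q_k=d-d_1$ and $\nu_k=p_k=1$. As $2d_1\ge d-d_1+1$, we obtain $\chi=d-d_1=\lfloor(2d-1)/3\rfloor$.\qed

\section{Proof of Theorem~\ref{thm:opt} and Corollary~\ref{cor:max}}\label{app:opt}
Put $n=m+\nu-1$. For $b\in\cP$, the number $y_k(b)=\jj\e^{\jj\varphi_k}b(\tau_k)$ is real. It satisfies $|y_k(b)|=|b(\tau_k)|$ and
\begin{equation}\label{pair}
\im\{b^*(\tau_k)z\}=y_k(b)\re\{\e^{\jj\varphi_k}z\},\qquad z\in\C.
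\end{equation}
In particular, $\im\{b_1^*b_2\}$ vanishes at all nodes if $b_1,b_2\in\cP$. If this polynomial equals $\omega$, then
\begin{equation}\label{gk}
g=w_k\,\frac{y_k(b_1)\,b_2-y_k(b_2)\,b_1}{t-\tau_k}
\end{equation}
is a phase selector of source $k$. Indeed, the numerator lies in $\cP$ and vanishes at $\tau_k$, and \eqref{pair} gives $\re\{\e^{\jj\varphi_k}g(\tau_k)\}=w_k\im\{b_1^*b_2'-b_2^*b_1'\}(\tau_k)=w_k\omega'(\tau_k)=1$.

\emph{Upper bound for even $d$.} Let $T\in\cT$, and factor $T=|U|^2$ and $T+4\omega=|Q|^2$ with $\deg U\le m-1$ and $Q=2t^m+\cdots$. Put
\[
b_1=\tfrac12(Q+U)=t^m+\cdots,\qquad b_2=\tfrac{\jj}2(Q-U)=\jj t^m+\cdots.
\]
Then $\im\{b_1^*b_2\}=(|Q|^2-|U|^2)/4=\omega$. Thus, $b_1(\tau_k)$ and $b_2(\tau_k)$ lie on a common line through the origin. They are not both zero, since the zeros of $\omega$ are simple. This defines $\varphi_k$ modulo $\pi$ such that $b_1,b_2\in\cP$. From $U=b_1+\jj b_2$ and $UQ=b_1^2+b_2^2$, we obtain $T(\tau_k)=y_k(b_1)^2+y_k(b_2)^2>0$ and the stated formula for the phases.

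The selector \eqref{gk} has degree $m-1$, and its leading coefficient has the squared modulus $w_k^2T(\tau_k)$. Hence, $q=m$, and each source has either $q_k<m$ or $|\gamma_k|^2\le w_k^2T(\tau_k)$. For a minimizer $T$, Theorem~\ref{thm:nc} gives the upper bound in \eqref{best}.

\emph{Upper bound for odd $d$.} Adding a small constant to a minimizer, we may assume that $T\in\cT$ is strictly positive, with an objective value arbitrarily close to $\Theta$. Write $T=|b_1|^2$, where $b_1$ is monic of degree $m-1$ and has all its zeros in the open upper half-plane. Choose the phases such that $b_1\in\cP$.

If $b\in\cP$ has degree less than $m-1$, then $\im\{b^*b_1\}$ has degree less than $d$ and vanishes at all nodes. Hence, $b^*b_1=bb_1^*$. Since $b_1$ and $b_1^*$ are coprime, $b_1$ divides $b$, and $b=0$. Therefore, $d-q=m-1$ and $q=m$. It follows that $\cP$ contains a polynomial $b_2=\jj t^m+\cdots$, and $\im\{b_1^*b_2\}=\omega$. The leading coefficient of \eqref{gk} again has the squared modulus $w_k^2T(\tau_k)$, and we conclude as before.

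\emph{Lower bound.} Take any sequence $\Delta\to0$, with phases depending on $\Delta$, along which $\Delta^{2n-2}\Tr\bm C^\nc$ is bounded. Let $\Delta^{1-n}\bm V_i$ be the minimizer of Lemma~\ref{lem:var} for source $i$, so that $\|\bm V_i\|=O(1)$. It suffices to show that $H_n\sum_i\|\bm V_i\|^2\ge\Theta-O(\Delta)$. Define $\bm c_l$ and $\bm f^{[l]}$ from $\bm V_i$ as in Appendix~\ref{app:asym}. The estimate \eqref{trunc} is a Taylor remainder bound and is uniform in the phases. So are all estimates below.

Let $b\in\cP$ have degree at most $\lfloor d/2\rfloor$, and let $c$ be its coefficient of $t^{\lfloor d/2\rfloor}$. Put $\epsilon=\Delta\|b\|$. For $l\le n$, divide by $\omega$:
\[
\im\{b^*\bm f^{[l]}\}=\omega\bm g+\bm r,\qquad\deg\bm r<d.
\]
By \eqref{trunc} and \eqref{pair}, the left-hand side is $O(\epsilon)$ at the nodes, so $\|\bm r\|=O(\epsilon)$. Differentiate at $\tau_k$ and multiply by $\bm s_k^\T$. As $\bm s_k^\T\bm f^{[l]}(\tau_k)=O(\Delta)$, the same two equations give
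\begin{equation}\label{quot}
\bm s_k^\T\bm g(\tau_k)=\delta_{ln}\delta_{ik}\,w_iy_i(b)+O(\epsilon).
\end{equation}
If $l<m$, then $\bm g=\bm0$, and $\im\{c^*\bm c_l\}$ is a coefficient of $\bm r$. If $l\ge m$, then $\bm g$ has degree at most $l-m\le\nu-1$, and $\im\{c^*\bm c_l\}$ is its coefficient of $t^{l-m}$. By \eqref{quot}, $\bm g-\delta_{ln}w_iy_i(b)\bm h_i$ is then within $O(\epsilon)$ of a member of $\cS$ of degree at most $l-m$. Note that $\cS$ does not depend on the phases. Using \eqref{perp}, we obtain in both cases
\[
\bm\theta_i^\T\im\{c^*\bm c_l\}=\delta_{ln}\,w_iy_i(b)\|\bm\theta_i\|^2+O(\epsilon).
\]
The coefficients in \eqref{gs} are real. Hence, the number $z_i=\bm\theta_i^\T\bm V_i^\He\bm u/\|\bm\theta_i\|$ satisfies
\begin{equation}\label{key}
\im\{c^*z_i\}=w_i\|\bm\theta_i\|\,y_i(b)+O(\Delta\|b\|),\qquad|z_i|^2\le H_n\|\bm V_i\|^2.
\end{equation}
Since $\deg b<d$, we have $\|b\|=O(\max_i|y_i(b)|)$. Therefore, \eqref{key} implies $\|b\|=O(|c|)$ for small $\Delta$. In particular, $\cP$ has no non-zero member of degree less than $\lfloor d/2\rfloor$, so its indices are $\lfloor d/2\rfloor$ and $m$.

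For odd $d$, choose $b\in\cP$ of degree $m-1$ with $|c|=1$, and put $T=|b|^2\in\cT$. For even $d$, choose $b_1=t^m+\cdots$ and $b_2=\jj t^m+\cdots$ in $\cP$, and put $T=|b_1+\jj b_2|^2$. Then $\im\{b_1^*b_2\}=\omega$ and $T+4\omega=|b_1-\jj b_2|^2$, so $T\in\cT$, with $T(\tau_i)=y_i(b_1)^2+y_i(b_2)^2$. All these polynomials are bounded. Applying \eqref{key} to $b$, or to both $b_1$ and $b_2$, gives $|z_i|^2\ge\beta_iT(\tau_i)-O(\Delta)$. Summing over $i$ proves the lower bound in \eqref{best}.

\emph{Formula \eqref{odd}.} For odd $d$, $\Theta$ is the minimum of $\sum_i\beta_i|b(\tau_i)|^2$ over the monic $b\in\C[t]$ of degree $m-1$. We use the duality of discrete orthogonal polynomials, cf.\ \cite{deboor}. For any polynomial $g$ of degree less than $d$, the sum $\sum_iw_ig(\tau_i)$ is its coefficient of $t^{d-1}$. Thus, $\sum_iw_ib(\tau_i)\psi(\tau_i)=1$, and
\[
\Bigl(\sum_i\beta_i|b(\tau_i)|^2\Bigr)\Bigl(\sum_i\frac{\psi(\tau_i)^2}{\|\bm\theta_i\|^2}\Bigr)\ge1.
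\]
For the minimizing $\psi$, the numbers $x_i=\psi(\tau_i)/\|\bm\theta_i\|^2$ satisfy $\sum_ix_i\tau_i^l=0$ for $l\le m-2$, but not for $l=m-1$. Hence, the interpolating polynomial of the values $x_i/w_i$ has degree exactly $d-m=m-1$. Its monic multiple gives equality.

\emph{Proof of the corollary.} Let $\Rh$ be non-singular. Let $E_i$ be the least $\|\bm x\|^2$ such that $f=\bm x^\He\bm a$ vanishes at all $\mu_k$ and $\re\{\e^{\jj\varphi_i}f'(\mu_i)\}=1$. This number depends on neither the phases nor the signals. The maps $f\mapsto f\bm\theta_i$ and $\bm f\mapsto\bm s_i^\T\bm f$ take feasible functions of this problem to those of Lemma~\ref{lem:var} and back. Therefore,
\begin{equation}\label{sandwich}
E_i/\hat P_i\le(2N/\sigma^2)\,C_i\le[\Rh^{-1}]_{ii}\,E_i,
\end{equation}
with equality for a diagonal $\Rh$. Theorem~\ref{thm:c} for $\Rh=\bm I_d$ gives $E_i\sim w_i^2\Delta^{2-2d}/H_d$. Summing \eqref{sandwich} over $i$ and dividing by \eqref{best} proves both claims.\qed

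\section{Proof of Theorem~\ref{thm:rd}}\label{app:rd}
Lemma~\ref{lem:var} holds with the $R$ partial derivatives in \eqref{cc}. Complete $\bm s_1,\dots,\bm s_d$ to a basis of $\R^N$, and use the inner products of $\bm f$ with these real vectors as coordinates. The conditions then decouple. For $i\le d$, the coordinate $f=\bm s_i^\T\bm f$ is subject to $d+R+1$ real conditions, which prescribe
\begin{equation}\label{rdcond}
f(\bm\mu_i),\qquad\re\{\e^{\jj\varphi_i}\nabla f(\bm\mu_i)\},\qquad\re\{\e^{\jj\varphi_k}f(\bm\mu_k)\}\quad(k\ne i).
\end{equation}
The remaining coordinates are subject only to a subset of such conditions. Thus, the FIM is invertible if and only if the functionals \eqref{rdcond} are independent for every $i$. As in \eqref{sandwich}, the bound for a component of $\bm\mu_i$ is, up to factors independent of $\Delta$, the least $\|\bm x\|^2$ for which $f=\bm x^\He\bm a$ gives the corresponding unit vector in the middle entry of \eqref{rdcond} and zero elsewhere.

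We use the following observation. If $f\ne0$ is real-analytic, then $\re\{\e^{\jj\varphi}f(\bm\mu)\}\ne0$ for almost all $(\bm\mu,\varphi)$. By Fubini's theorem, each of the last $d-1$ conditions in \eqref{rdcond} therefore almost always lowers the dimension of a finite-dimensional space of such functions by one, until the space is zero.

(a) The functions $\bm x^\He\bm a$ form a space of real dimension $2M$. Their value and gradient at a point can be prescribed freely, since the sensors do not lie in a hyperplane. Hence, the first $R+2$ conditions in \eqref{rdcond} are independent. All $d+R+1$ conditions are then almost always independent if $2M\ge d+R+1$, and they are dependent otherwise.

(b) The same reasoning shows that, at almost all nodes $\bm\tau_k$ and phases, the conditions are independent on the complex polynomials of total degree at most $n$. In degree at most $n-1$, the polynomials for which the first and last entries of \eqref{rdcond} vanish almost always form a space of dimension
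\[
\max\Bigl\{0,\,2\tbinom{n-1+R}{R}-d-1\Bigr\}<R.
\]
Thus, at least one of the $R$ unit vectors is not attainable in that degree.

Consider the scaled function $\Delta^{-1}\bm x^\He\bm a(\bm\mu_0+\Delta\bm t)$. As $n\le n'$, the hypothesis on the sensors makes every polynomial $g$ of degree at most $n$ its Taylor polynomial for some $\bm x$ that depends real-linearly on $g$, with $\|\bm x\|=O(\Delta^{1-n}\|g\|)$. The remainder is $O(\Delta\|g\|)$. Surjectivity survives this perturbation, so $\Tr\bm C^\nc=O(\Delta^{2-2n})$.

Conversely, suppose that the unattainable unit vector had solutions with $\|\bm x\|=o(\Delta^{1-n})$ along a sequence $\Delta\to0$. Their Taylor polynomials of degree $n-1$ would satisfy the conditions up to $o(1)$. This is impossible, since the range of a linear map on a finite-dimensional space is closed. Hence, $\Tr\bm C^\nc\asymp\Delta^{2-2n}$.

For arbitrary signals, the conditions prescribe $f$ at all nodes and the middle entry of \eqref{rdcond}. On polynomials, they split into $d+R$ conditions on $\re\{\e^{\jj\varphi_i}f\}$ and a subset of the same conditions on $\im\{\e^{\jj\varphi_i}f\}$. Repeating the argument with real polynomials, whose space has the dimension $\binom{n'+R}{R}$ in degree at most $n'$, gives $\Tr\bm C\asymp\Delta^{2-2n'}$.\qed

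\end{document}
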